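\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{Remark}[thm]{Remark}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}}%
  {\nopagebreak\hspace*{\fill}$\Box$\par\bigskip}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sub}{\subseteq}

\begin{document}
\begin{center}
{\Large\bf A short proof that direct limit groups\\[1mm]
have no small subgroups}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Gl\"ockner proved that there are no small subgroups in countable direct
limits of finite-dimensional Lie groups, nor in two classes of ascending
unions of infinite-dimensional Lie groups. We derive all of these results
from one short compactness argument for topological groups.
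\end{abstract}

\begin{center}
{\bf\Large Introduction}
\end{center}
This note concerns Lie groups modelled on locally convex spaces, in the
sense of~\cite{Mil}; they are simply called Lie groups below. Call a
subset of a group \emph{subgroup-free} if it contains no subgroup other
than~$\{1\}$. A topological group \emph{has no small subgroups} if it has
a subgroup-free identity neighbourhood. Banach-Lie groups have this
property, while the Fr\'echet space $\R^\N$ lacks it. In connection with
Neeb's question whether a Lie group can have small torsion
subgroups~\cite{Nee}, Gl\"ockner~\cite{NSS} established the property for
the direct limit groups constructed in~\cite{FUN}, and for certain other
ascending unions. We give a simpler proof of his two theorems.

\medskip\noindent
{\bf Theorem~A.}
{\em If $G$ is the direct limit, in the category of Lie groups, of a
sequence $G_1\to G_2\to\cdots$ of finite-dimensional real Lie groups and
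smooth homomorphisms, then $G$ has no small subgroups.}

\medskip\noindent
{\bf Theorem~B.}
{\em Consider Lie groups $G_1\leq G_2\leq\cdots$ and
$G=\bigcup_{n\in\N}G_n$ for which all inclusions $G_n\to G_{n+1}$ and
$G_n\to G$ are smooth homomorphisms. Each of the following hypotheses
implies that $G$ has no small subgroups.
\begin{itemize}
\item[\rm (i)]
The $G_n$ are Banach-Lie groups, the induced operators
$L(G_n)\to L(G_{n+1})$ are compact, and $G$ carries the direct limit
topology.
\item[\rm (ii)]
There is a direct limit chart for~$G$, every $L(G_n)$ is a
$k_\omega$-space with a continuous norm, and every $G_n$ has an
exponential map that is a local homeomorphism at~$0$.
\end{itemize}}

\noindent
Both cases follow from a statement in which no Lie theory occurs.

\medskip\noindent
{\bf Theorem~C.}
{\em Let $G$ be a Hausdorff topological group, and let $(K_n)_{n\in\N}$
be a $k_\omega$-sequence for some identity neighbourhood $Z\sub G$.
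Suppose that each $K_n$ is a compact subset of a topological group $H_n$
without small subgroups, where $H_n\leq G$ and the inclusion $H_n\to G$
is continuous. Then $G$ has no small subgroups.}

\bigskip\noindent
{\bf Remarks.}
\begin{itemize}
\item[(a)]
A \emph{$k_\omega$-sequence} for a Hausdorff space $X$ is an ascending
sequence of compact sets $K_n$ covering~$X$, such that $O\sub X$ is open
whenever $O\cap K_n$ is open in $K_n$ for all~$n$. If one exists, $X$ is
a \emph{$k_\omega$-space}.
\item[(b)]
Having a \emph{direct limit chart} means two things. First, $L(G)$ is the
locally convex direct limit of $L(G_1)\sub L(G_2)\sub\cdots$. Second,
there are charts $\phi_n\colon U_n\to V_n\sub L(G_n)$ of $G_n$ at~$1$,
each extending its predecessor, whose union
$\phi\colon\bigcup_nU_n\to\bigcup_nV_n$ is a chart of~$G$.
\item[(c)]
The only earlier proof known to us is the one in~\cite{NSS}; the recent
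monograph \cite[Theorem~12.2.1]{GaN} also refers to it. There, a
subgroup-free neighbourhood is built as an \emph{ascending union}.
Enlarging a set can recapture a power $x^k$ that had escaped from it.
Finite covers and exponents are therefore carried through a recursion with
five conditions, which is run once for~(i) and once for~(ii). Case~(i)
also needs a new Banach-Lie group between $G_n$ and~$G_{n+1}$.

We build the neighbourhood as a \emph{descending intersection}. A power
that has escaped then stays outside, and nothing has to be recorded. One
recursion with one condition covers both cases, and neither auxiliary Lie
groups nor metrizability are needed.
\item[(d)]
From \cite{NSS} we keep the idea of expelling powers of the elements of
one compact set at a time, the use of a $k_\omega$-neighbourhood in
case~(ii), and the deduction of Theorem~A from Theorem~B. The shape of our
recursion is that of the usual proof of the Banach-Dieudonn\'e theorem
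\cite[IV.6.3]{Sch}.
\item[(e)]
Apart from basic properties of exponential maps, we quote only two
results: the classical fact on products recalled in Section~\ref{secpre},
and, for Theorem~A, the construction of the Lie group~$G$ in~\cite{FUN}.
\end{itemize}

\section{Preliminaries on Lie groups and direct limits}\label{secpre}
Let $X_1\sub X_2\sub\cdots$ be topological spaces with continuous
inclusions. In the \emph{direct limit topology} on $\bigcup_nX_n$, a set
is open precisely when its trace on every $X_n$ is open. If the $X_n$ are
locally convex spaces and the inclusions are linear, the union also has
the \emph{locally convex direct limit topology}. For the latter, an
absolutely convex set is a $0$-neighbourhood precisely when its trace on
every $X_n$ is one. We write $Y^0$ for the interior of a set~$Y$.

Let $(K_n)$ be a $k_\omega$-sequence for~$X$. If $B\sub X$ is closed, then
$(B\cap K_n)$ is a $k_\omega$-sequence for~$B$, directly from the
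definition. Moreover, $(K_n\times K_n)$ is a $k_\omega$-sequence for
$X\times X$ (see \cite[Theorem~4.1]{Hir} or \cite[\S4]{GGH}).

The two lemmas of this section are known, and both are used without proof
in~\cite{NSS} (for the second, see~\cite{GGH}). We include the standard
arguments.

\begin{la}\label{exp}
Let $H$ be a Lie group whose exponential map exists and is a local
homeomorphism at~$0$. If $L(H)$ has a continuous norm, then $H$ has no
small subgroups. In particular, this applies to Banach-Lie groups.
\end{la}
\begin{proof}
Choose a balanced, norm-bounded $0$-neighbourhood $B\sub L(H)$ such that
$\exp$ is injective on~$2B$. Then $\exp(B)$ is an identity neighbourhood.
Given a subgroup $S\sub\exp(B)$, put $T:=\{v\in B\colon \exp v\in S\}$.
If $v\in T$, then $\exp(2v)\in S=\exp(T)$, and injectivity gives
$2v\in T$. As $T$ is norm-bounded, $T=\{0\}$ and so $S=\{1\}$.
\end{proof}

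\begin{la}\label{lcx}
Let $E$ be the locally convex direct limit of locally convex
$k_\omega$-spaces $E_1\sub E_2\sub\cdots$, and assume that $E$ is
Hausdorff. Then $E$ has a $k_\omega$-sequence $(M_n)$ with $M_n$ compact
in~$E_n$.
\end{la}
\begin{proof}
Take a $k_\omega$-sequence $(M_{m,n})_{n\in\N}$ for each $E_m$ and set
$M_n:=\bigcup_{m\leq n}M_{m,n}$, which is compact in~$E_n$. The direct
limit topology $\tau$ is finer than the topology of~$E$, and hence
Hausdorff. A set with open traces on all $M_n$ has open traces on all
$M_{m,n}$, and thus on all~$E_m$. So $(M_n)$ is a $k_\omega$-sequence for
$(E,\tau)$, and it remains to show that $\tau$ is the topology of~$E$.

Addition is $\tau$-continuous, because it is continuous on each
$M_n\times M_n$. Given a $0$-neighbourhood $O_0$ for~$\tau$, we can
therefore find $0$-neighbourhoods $O_n$ for $\tau$ with
$O_n+O_n\sub O_{n-1}$. Pick absolutely convex $0$-neighbourhoods
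$P_n\sub O_n\cap E_n$ in~$E_n$. The set $\bigcup_n(P_1+\cdots+P_n)$ is
absolutely convex and contains every~$P_n$, so it is a $0$-neighbourhood
in~$E$; and it lies in~$O_0$. Both topologies are translation invariant,
so they agree.
\end{proof}

\section{Neighbourhoods without subgroups}\label{secmain}
Each step of the recursion is an application of the finite intersection
property.

\begin{la}\label{step}
Let $G$ be a Hausdorff topological group, $D\sub G$ a closed set, and
$K\sub G$ and $A\sub G\setminus\{1\}$ compact sets. If $D\cap K$ is
subgroup-free, then $K$ has a closed neighbourhood $W$ such that no
subgroup contained in $D\cap W$ meets~$A$.
\end{la}
\begin{proof}
For each closed neighbourhood $W$ of~$K$, the set
\[
F_W\;:=\;\{x\in A\colon x^k\in D\cap W\mbox{ for all }k\in\Z\}
\]
is closed in~$A$, and $F_W\cap F_{W'}=F_{W\cap W'}$. Since $K$ is compact
and $G$ is Hausdorff, the intersection of all these $W$ is~$K$. A point
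common to all $F_W$ would thus generate a non-trivial subgroup inside
$D\cap K$, so there is no such point. As $A$ is compact, some $F_W$ is
empty.
\end{proof}

\begin{proof}[Proof of Theorem~C]
After omitting finitely many of the~$K_n$, we have $1\in K_1$. Put
$K_0:=\{1\}$ and $A_0:=\emptyset$. For $n\geq 1$, choose a subgroup-free
open identity neighbourhood $N_n$ in $H_n$ and define
\[
A_n\;:=\;\bigcup_{m=1}^n\;\bigcup_{|k|\leq n}\,
\{x\in K_m\colon x^k\notin N_m\}.
\]
Each set in this finite union is compact in~$H_m$, and hence in~$G$. So
$A_n$ is a compact subset of $G\setminus\{1\}$. Furthermore:
\begin{itemize}
\item[(1)]
The sets $A_n$ cover $Z\setminus\{1\}$, because every $x\neq1$ in $K_m$
has a power outside~$N_m$.
\item[(2)]
Every non-trivial subgroup contained in $K_n$ meets~$A_n$. For $n=0$ there
is no such subgroup, and for $n\geq1$ we have $K_n\setminus A_n\sub N_n$.
\end{itemize}
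Starting from $D_0:=G$, we choose closed neighbourhoods $W_n$ of $K_{n-1}$
in~$G$ so that the closed sets $D_n:=D_{n-1}\cap W_n$ satisfy
\[
\mbox{no subgroup contained in $D_n$ meets $A_n$.}\tag{$*_n$}
\]
Condition $(*_0)$ is trivial. If $(*_{n-1})$ holds, then
$D_{n-1}\cap K_{n-1}$ is subgroup-free by~(2). Lemma~\ref{step}, applied
to $D_{n-1}$, $K_{n-1}$ and~$A_n$, now provides~$W_n$.

Let $Q:=Z\cap\bigcap_{n\geq1}W_n^0$; this set contains~$1$. Since
$K_m\sub W_n^0$ for all $n>m$, the trace
\[
Q\cap K_m\;=\;K_m\cap W_1^0\cap\cdots\cap W_m^0
\]
is open in $K_m$ for every~$m$. Hence $Q$ is open in~$Z$, and so it is an
identity neighbourhood in~$G$. A subgroup contained in $Q$ lies in every
$D_n$ and therefore misses every~$A_n$. By~(1), it is trivial.
\end{proof}

\begin{rem}
Property~(2) keeps the recursion going, while (1) is what rules out
subgroups that lie in no single~$K_n$. These cannot be ignored: as pointed
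out in \cite[Remark~2.3]{NSS}, the group $\R^{(\N)}$ is the union of the
subgroup-free compact sets $[-n,n]^n$.
\end{rem}

\section{Proofs of Theorems~B and~A}
In both cases of Theorem~B, the groups $G_n$ have no small subgroups, by
Lemma~\ref{exp}. In view of Theorem~C, it suffices to find an identity
neighbourhood $Z\sub G$ with a $k_\omega$-sequence $(K_n)$ such that each
$K_n$ is a compact subset of some~$G_m$.

\bigskip
\begin{proof}[Proof of Theorem~B under hypothesis (i)]
Let $B_n$ be the unit ball of $L(G_n)$, and $\overline{B}_n$ the closure
of its image in $L(G_{n+1})$. Then $C_n:=\exp_{G_{n+1}}(\overline{B}_n)$
is compact in~$G_{n+1}$. By naturality of the exponential map, $C_n$
contains the identity neighbourhood $\exp_{G_n}(B_n)$ of~$G_n$. Let $K_n$
be the set of all products of $n$ elements of $C_1\cup\cdots\cup C_n$.
Then $K_n$ is compact in~$G_{n+1}$, and $K_n\sub K_{n+1}$. Put
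$Z:=\bigcup_nK_n$.

Suppose that $O\sub Z$ has an open trace on every~$K_n$, and let
$x\in O\cap G_m$. For large $n$ we have $xC_m\sub K_n$. Writing
$O\cap K_n=P\cap K_n$ with $P$ open in~$G$, we see that $O$ contains
$P\cap x\exp_{G_m}(B_m)$, which is a neighbourhood of $x$ in~$G_m$. Thus
$O\cap G_m$ is open in $G_m$ for all~$m$, and so $O$ is open in~$G$. This
shows both that $Z$ is open (take $O=Z$) and that $(K_n)$ is a
$k_\omega$-sequence for~$Z$.
\end{proof}

\begin{proof}[Proof of Theorem~B under hypothesis (ii)]
Let $\phi=\bigcup_m\phi_m$ be a direct limit chart, with notation as in
Remark~(b) of the Introduction. Lemma~\ref{lcx} gives a
$k_\omega$-sequence $(M_n)$ for $L(G)$ with $M_n$ compact in~$L(G_n)$.
Choose a neighbourhood $B\sub\bigcup_mV_m$ of $\phi(1)$ which is closed
in~$L(G)$. Then the sets $K_n:=\phi^{-1}(B\cap M_n)$ form a
$k_\omega$-sequence for the identity neighbourhood $Z:=\phi^{-1}(B)$.

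The compact subset $B\cap M_n$ of $L(G_n)$ is covered by the ascending
open sets $V_m\cap L(G_n)$, $m\geq n$. It is therefore a compact subset of
some~$V_m$, and $K_n=\phi_m^{-1}(B\cap M_n)$ is compact in~$G_m$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $R_n$ be the kernel of the limit map $G_n\to G$, a closed normal
subgroup. Every compatible family of smooth homomorphisms on the $G_n$
factors through $G$ and so is trivial on the~$R_n$. Hence $G$ is also the
direct limit of the finite-dimensional Lie groups $G_n/R_n$, whose bonding
maps are injective. By \cite[Theorem~4.3\,(a)]{FUN}, the direct limit Lie
group of an injective sequence of finite-dimensional Lie groups is their
union, with the direct limit topology. Linear maps between
finite-dimensional spaces are compact, so Theorem~B\,(i) applies.
\end{proof}

\begin{rem}
In case~(ii), the exponential maps and the norms were used only through
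Lemma~\ref{exp}. So if $G$ has a direct limit chart and every $L(G_n)$ is
a $k_\omega$-space, then $G$ has no small subgroups if and only if the
same is true of every~$G_n$. (For ``only if'', intersect a subgroup-free
identity neighbourhood of $G$ with~$G_n$.)
\end{rem}

{\footnotesize
\begin{thebibliography}{9}

\bibitem{FUN} Gl\"ockner, H.,
\emph{Fundamentals of direct limit Lie theory},
Compos.\ Math.\ {\bf 141} (2005), 1551--1577.

\bibitem{NSS} Gl\"ockner, H.,
\emph{Direct limit groups do not have small subgroups},
Topology Appl.\ {\bf 154} (2007), 1126--1133; arXiv:math/0602407.

\bibitem{GGH} Gl\"ockner, H., R. Gramlich and T. Hartnick,
\emph{Final group topologies, Kac-Moody groups and Pontryagin duality},
Israel J. Math.\ {\bf 177} (2010), 49--101; arXiv:math/0603537.

\bibitem{GaN} Gl\"ockner, H. and K.-H. Neeb,
``Infinite-Dimensional Lie Groups,'' arXiv:2602.12362, 2026.

\bibitem{Hir} Hirai, T., H. Shimomura, N. Tatsuuma and E. Hirai,
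\emph{Inductive limits of topologies, their direct products, and problems
related to algebraic structures},
J. Math.\ Kyoto Univ.\ {\bf 41} (2001), 475--505.

\bibitem{Mil} Milnor, J.,
\emph{Remarks on infinite-dimensional Lie groups},
pp.\ 1007--1057 in: B. DeWitt and R. Stora (Eds),
``Relativit\'e, Groupes et Topologie II,'' North-Holland, Amsterdam, 1984.

\bibitem{Nee} Neeb, K.-H.,
\emph{Towards a Lie theory of locally convex groups},
Jpn.\ J. Math.\ {\bf 1} (2006), 291--468.

\bibitem{Sch} Schaefer, H.\,H.,
``Topological Vector Spaces,'' Springer, New York, 1971.

\end{thebibliography}}
\end{document}
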